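\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bO}{\bar\Omega}
\newcommand{\bP}{\bar\Psi}

\begin{document}

\begin{center}
{\Large\bf Gel'fand-Zetlin vectors for $\osp(1|2n)$ as polynomials in creation operators, and closed formulas for the tableau basis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bisbo and Van der Jeugt constructed a tableau basis for the paraboson Fock module $L(p)$ of $\osp(1|2n)$. It consists of polynomials in the creation operators and respects the branching to $\gl(n)$.
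In the first part we construct, for all $n$ and $p$, a basis of explicit polynomials that is orthogonal and respects the whole chain $\osp(1|2n)\supset\gl(n)\supset\cdots\supset\gl(1)$, and we give its norms as products. Such expressions for the Gel'fand-Zetlin vectors were known for $n\leq 3$.
In the second part we determine, for all $n$, the transition matrix between the two bases and the matrix elements of the generators in the tableau basis. We prove that these have a closed form if and only if $n\leq3$ or $p\leq2$. In all other cases they are not algebraic over hypergeometric multiple sums, however the vectors are normalized. The obstruction occurs for $n=4$ and comes from the zeros of the Bessel function $J_0$.
\end{abstract}

\section{Introduction}
\label{sec1}

The Fock space of $n$ parabosons of order $p$ is the simple $\osp(1|2n)$-module $L(p)$ of lowest weight $(\frac p2,\dots,\frac p2)$ \cite{GP}. Its orthonormal Gel'fand-Zetlin (GZ) basis was obtained in \cite{LSV}, together with the action of the generators. That construction does not say which polynomial in the creation operators produces a given basis state from the vacuum. A first basis of such polynomials was found in \cite{BDV}.

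Bisbo and Van der Jeugt \cite{BV} then constructed a polynomial basis $\{\Omega_A\}$ that respects the branching $\osp(1|2n)\supset\gl(n)$, but is not orthogonal. Using \cite{MY}, they showed that it is related to the GZ-basis by a triangular matrix. For $n=3$ they calculated this matrix, and hence the GZ-vectors as polynomials. They left open the matrix elements of $\osp(1|2n)$ in the basis $\{\Omega_A\}$, and noted that even those of $\gl(n)$ were unknown.

This paper settles these questions for all $n$ and $p$. Our first main result, Theorem~\ref{main1}, replaces $\{\Omega_A\}$ by an orthogonal basis $\{\Psi_A\}$ of explicit polynomials, which is the GZ-basis. The vector $\Psi_A$ is obtained from the tableau $A$ by $\binom n3$ exchange operators with hypergeometric coefficients. We also give the inverse expansion and a product formula for the norms.

We then determine the transition matrix and the action of the generators in the basis $\{\Omega_A\}$. In general these formulas contain a sum over chains of unbounded length, and one would prefer closed formulas like those for the GZ-basis. Our second main result, Theorem~\ref{main2}, says that closed formulas exist exactly when $n\leq3$ or $p\leq2$. Its negative part is independent of the normalization. It excludes all hypergeometric multiple sums, and also their quotients and roots.

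Several of our tools are classical. On each $\gl(n)$-component, $\{\Omega_A\}$ is the semistandard basis of a Weyl module \cite{CL}, and we use its known straightening relations \cite{ABW,Fayers}. A different straightening formula is given in \cite{Hodges}. The construction of seminormal vectors by repeated projection goes back to Thrall \cite{Thrall}. Our exchange operators are fused rational $R$-matrices, in the spirit of the fusion procedure \cite{Cherednik}. For a single box they reduce to formulas of the type found by Olver for Pieri maps \cite{Olver,HMS}. Related expansions are known for Bethe vectors \cite{TV}, for GZ-vectors as functions on $GL(n)$ \cite{Artamonov} and for Young's natural basis \cite{AH}. The lemma in the appendix adapts an argument of Ostrowski \cite{Ostrowski}.

Section~\ref{sec2} recalls what we need about $L(p)$ and sets up a polynomial model. Section~\ref{sec3} contains the construction of the orthogonal basis. In Section~\ref{sec4} we calculate the matrix elements and treat the cases where closed formulas exist. Section~\ref{sec5} is a detailed example for $n=4$, from which we deduce that there are no other such cases.

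\section{The modules $L(p)$ and their tableau basis}
\label{sec2}

In this section we state the results of \cite{BV,LSV} that will be used. We then translate calculations with the vectors $\Omega_A$ into calculations with commuting variables.

\subsection{Definitions and known results}

The Lie superalgebra $\osp(1|2n)$ has odd generators $B_1^\pm,\dots,B_n^\pm$ and relations
\[
[\{B_i^\xi,B_j^\eta\},B_l^\epsilon]=(\epsilon-\eta)\delta_{jl}B_i^\xi+(\epsilon-\xi)\delta_{il}B_j^\eta .
\]
The elements $E_{ij}=\frac12\{B_i^+,B_j^-\}$ span $\gl(n)$. For $p\in\N$, the simple module $L(p)$ is generated by a vector $v_0$ with $B_j^-v_0=0$ and $E_{ij}v_0=\frac p2\delta_{ij}v_0$. It has an inner product for which $\|v_0\|=1$ and $(B_j^\pm)^*=B_j^\mp$. Let $\mathbb P_p$ be the set of partitions of length at most $\min(n,p)$. By \cite{LSV},
\[
L(p)=\bigoplus_{\lambda\in\mathbb P_p}V_\lambda ,
\]
where $V_\lambda$ is the simple $\gl(n)$-module of highest weight $\lambda+\frac p2$.

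For any filling $A$ of the diagram of $\lambda\in\mathbb P_p$ with entries in $\{1,\dots,n\}$, put
\begin{equation}\label{Omega}
\Omega_A:=\sum_{\tau}\ \prod_{c=1,\dots,\lambda_1}^{\rightarrow}[B^+_{A^\tau(1,c)},\dots,B^+_{A^\tau(\lambda'_c,c)}]\,v_0 .
\end{equation}
Here $\tau$ runs over the permutations of the boxes within their rows, and the bracket is the signed sum of the products in all orders. This vector depends only on the exponent matrix $\gamma=\gamma_A$, where $\gamma_{kr}$ is the number of entries $k$ in row $r$. We therefore also denote it by $\Omega_\gamma$. We identify $\gamma$ with the filling whose rows are non-decreasing, and the word ``row'' always refers to this filling. We write $e_{kr}$ for the matrix units and put
\[
\gamma!:=\prod_{k,r}\gamma_{kr}!,\qquad \bO_\gamma:=\frac{\Omega_\gamma}{\gamma!},\qquad m_{rk}:=\sum_{a\leq k}\gamma_{ar},\qquad \rho_\gamma(k,r):=\sum_{s\leq r}m_{sk}.
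\]
For exponent matrices of the same shape and weight, $\gamma\preceq\delta$ means that $\rho_\gamma\leq\rho_\delta$ everywhere. Let $\mathbb Y(\lambda)$ be the set of semistandard (s.s.) tableaux of shape $\lambda$. For $\gamma_\lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ we abbreviate $\gamma_\lambda!$, $\Omega_{\gamma_\lambda}$ and $\bO_{\gamma_\lambda}$ to $\lambda!$, $\Omega_\lambda$ and $\bO_\lambda$.

\begin{theo}[{\cite[Proposition 3.3 and Corollary 3.6]{BV}}]
The vectors $\Omega_A$, for $A\in\mathbb Y(\lambda)$, form a basis for $V_\lambda$, and $\Omega_\lambda$ is a highest weight vector.
\end{theo}

Throughout the paper we use the notation
\[
z_{ir}(\lambda):=\lambda_i-\lambda_r+r-i+1 .
\]
Suppose that $\lambda$ and $\nu=\lambda+\epsilon_i$ are in $\mathbb P_p$. With $z_{ir}=z_{ir}(\lambda)$ and $\varepsilon=(-1)^{(i-1)\nu_i+\nu_{i+1}+\dots+\nu_n}$, define
\begin{align*}
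\eta_i^+(\lambda)&:=\frac{\varepsilon}{i}\prod_{\substack{r<i\\ \lambda_r-\lambda_i\text{ even}}}\frac{z_{ir}}{z_{ir}-1},\\
\eta_i^-(\lambda)&:=\varepsilon\, i\,\big(\nu_i+n-i+[\nu_i]_2(p-n)\big)\prod_{\substack{i<r\leq n\\ \lambda_r-\lambda_i\text{ odd}}}\frac{z_{ir}-1}{z_{ir}},
\end{align*}
where $[a]_2\in\{0,1\}$ is the residue of $a$ modulo $2$.

\begin{prop}[\cite{BV,LSV}]\label{known}
The component of $B_i^+\bO_\lambda$ in $V_\nu$ is $\eta_i^+(\lambda)\bO_\nu$. The squared norm of this component is $\eta_i^+(\lambda)\eta_i^-(\lambda)\|\bO_\lambda\|^2$.
\end{prop}

The first statement is contained in \cite[Proposition 4.6]{BV}, with $\eta_i^+=(\lambda_i+1)d_i^+$. The second is the matrix element of \cite{LSV} that is recalled in the appendix of \cite{BV}, with $\eta_i^+\eta_i^-=(c_i^+)^2$. We do not use the coefficient $d_i^-$ of \cite{BV}, whose factor $\lambda_i+1$ should read $\lambda_i$.

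Let $h(i,c)$ be the hook length of the box $(i,c)\in\lambda$, and let $h_\lambda$ be the product of all hook lengths. Recall that
\begin{equation}\label{hook}
h_\lambda=\prod_{r=1}^n(\lambda_r+n-r)!\Big/\prod_{1\leq r<s\leq n}(\lambda_r-\lambda_s+s-r).
\end{equation}

\begin{coro}\label{hwnorm}
The squared norm of $\bO_\lambda$ is
\[
N_\lambda:=\prod_c(\lambda'_c!)^2\prod_{\substack{(i,c)\in\lambda\\ c\text{ odd}}}(p+c-i)\prod_{\substack{(i,c)\in\lambda\\ \lambda_i-c\text{ odd}}}h(i,c).
\]
\end{coro}
\begin{proof}
Add the boxes of $\lambda$ row by row, starting at the top. By Proposition~\ref{known}, each box $(i,c)$ multiplies the squared norm by $\eta_i^-/\eta_i^+$. Since the lower rows are empty, $\eta_i^-$ equals $\varepsilon i(p+c-i)$ for odd $c$ and telescopes to $\varepsilon ic$ for even $c$.

Besides $\varepsilon i$, the number $1/\eta_i^+$ has one factor $\frac{a+i-r+1}{a+i-r}$ for each $r<i$ such that $a=\lambda_r-c$ is odd. For fixed $(r,c)$, the product of these factors over $i$ is $h(r,c)/(a+1)$. In each row the denominators $a+1$ run through the even column numbers, so they cancel the factors $c$.
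\end{proof}

\subsection{A polynomial model}

Let $P=\C[x_{kr}:1\leq k,r\leq n]$, with inner product $(x^\gamma,x^\delta)=\gamma!\,\delta_{\gamma\delta}$. The variable $x_{kr}$ stands for an entry $k$ in row $r$, and its adjoint is $\partial_{kr}=\partial/\partial x_{kr}$. Let $P_\mu$ be the span of the monomials with row lengths $\mu$, and let $[x^\gamma]f$ be the coefficient of $x^\gamma$ in $f$.

The algebra $\gl(n)$ acts on $P$ by $E_{ij}\mapsto\sum_r x_{ir}\partial_{jr}+\frac p2\delta_{ij}$. This action commutes with the operators
\[
F_{rs}:=\sum_k x_{kr}\partial_{ks},
\]
which move an entry from row $s$ to row $r$ and span a second copy of $\gl(n)$. Since $F_{rs}^*=F_{sr}$, we have an orthogonal decomposition
\[
P=\cH\oplus\cN,\qquad \cH:=\bigcap_{r<s}\ker F_{rs},\qquad \cN:=\sum_{r<s}F_{sr}P .
\]
Let $\pi$ be the orthogonal projection onto $\cH$, and write $\equiv$ for congruence modulo $\cN$. As $F_{sr}$ is a derivation,
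\begin{equation}\label{parts}
f\cdot F_{sr}^cg\equiv(-1)^c(F_{sr}^cf)\cdot g,\qquad(r<s).
\end{equation}

We need two standard facts. The first is $(\gl(k),\gl(n))$-duality \cite{Howe}: if $\mu$ is a partition of length at most $k$, then the polynomials in $\cH_\mu:=\cH\cap P_\mu$ that involve only entries $\leq k$ form the simple $\gl(k)$-module of highest weight $\mu+\frac p2$. The second is the formula for the extremal projector \cite{AST,Molev}: for a partition $\mu$ we have on $P_\mu$
\begin{equation}\label{proj}
\pi=\prod_{r<s}\mathbf p_{rs},\qquad \mathbf p_{rs}=\sum_{c\geq0}\frac{(-1)^c}{c!\,(z_{rs}(\mu))_c}F_{sr}^cF_{rs}^c .
\end{equation}
Here $(z)_c=z(z+1)\cdots(z+c-1)$. The product may be taken in any normal order, that is, in the order given by any reduced word for the longest element of $S_n$. The reverse of a normal order is normal.

For $\lambda\in\mathbb P_p$, define the linear map $\Phi:P_\lambda\to L(p)$ by $\Phi(x^\gamma):=\Omega_\gamma$.

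\begin{lemm}\label{model}
The map $\Phi$ is a $\gl(n)$-homomorphism onto $V_\lambda$, and $\Phi=\Phi\pi$. There is a constant $c_\lambda>0$ such that $\langle\Phi f,\Phi g\rangle=c_\lambda(\pi f,\pi g)$ for all $f,g\in P_\lambda$.
\end{lemm}
\begin{proof}
By \eqref{Omega} and $[E_{ij},B_k^+]=\delta_{jk}B_i^+$, the map $\Phi$ is a homomorphism. Up to the shift by $\frac p2$, it is defined on $P_\lambda=\bigotimes_rS^{\lambda_r}\C^n$ and factors through $\bigotimes_c\Lambda^{\lambda'_c}\C^n$. The only common constituent of these two modules has highest weight $\lambda$, and it occurs once in $P_\lambda$, as $\cH_\lambda$. Thus $\Phi=\Phi\pi$. Since $\Omega_\lambda\neq0$, the remaining statements follow from Schur's lemma.
\end{proof}

\section{An explicit orthogonal basis for $L(p)$}
\label{sec3}

The vector $\Omega_A$ is the image under $\Phi$ of a product of powers $x_{ki}^a$. We shall see that inserting $\pi$ between these powers gives a GZ-vector. The first task is to calculate the effect of one insertion.

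\subsection{Exchange operators}

Let $y=(y_1,\dots,y_n)$ be an auxiliary row of variables, and write $x_r=(x_{1r},\dots,x_{nr})$. In multi-index notation, define
\begin{equation}\label{R}
R_r(z)\,y^\alpha x_r^\beta:=\sum_{c\geq0}\frac{c!}{(z)_c}\sum_{|\xi|=|\zeta|=c}\binom{\alpha}{\xi}\binom{\beta}{\zeta}\,y^{\alpha-\xi+\zeta}\,x_r^{\beta-\zeta+\xi},
\end{equation}
where $c\leq|\alpha|$ and the variables of the other rows are treated as constants. Thus $R_r(z)$ exchanges $c$ entries of the auxiliary row with $c$ entries of row $r$ in all possible ways, with weight $c!/(z)_c$.

Suppose that $\mu$ and $\mu+a\epsilon_i$ are partitions, and let $z_{ir}=z_{ir}(\mu)$. We define two maps $P_\mu\to P_{\mu+a\epsilon_i}$ by
\begin{align}
X_{ki}^{(a)}f&:=\big[R_{i+1}(z_{i,i+1})\cdots R_n(z_{in})\,y_k^af\big]_{y=x_i},\label{X}\\
Y_{ki}^{(a)}f&:=\big[R_{i-1}(z_{i,i-1})\cdots R_1(z_{i1})\,y_k^af\big]_{y=x_i}.\label{Y}
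\end{align}
No denominator vanishes, because $z_{ir}\geq2$ for $r>i$ and $z_{ir}\leq-a$ for $r<i$.

\begin{lemm}\label{key}
With this notation the following hold.
\begin{enumerate}
\item[(a)] If $f\in P_\mu$, then $x_{ki}^a\,\pi f\equiv X_{ki}^{(a)}f$.
\item[(b)] If $f\in\cH_\mu$, then $\pi(x_{ki}^af)=\kappa\,Y_{ki}^{(a)}f$, where $\displaystyle\kappa=\prod_{r<i}\frac{z_{ir}+a-1}{z_{ir}-1}\neq0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Extend $s_is_{i+1}\cdots s_{n-1}$ to a reduced word for the longest element and reverse the resulting order. The product \eqref{proj} then ends with $\mathbf p_{in}\cdots\mathbf p_{i,i+1}$. Every other factor $\mathbf p_{rs}$ has $r\neq i$, so $F_{sr}$ commutes with $x_{ki}$. Hence
\[
x_{ki}^a\pi f\equiv x_{ki}^a\,\mathbf p_{in}\cdots\mathbf p_{i,i+1}f.
\]
We convert these factors one at a time, starting from the left. Fix $r>i$ and write
\[
R_{r+1}(z_{i,r+1})\cdots R_n(z_{in})\,y_k^ag=\sum_{|\alpha|=a}y^\alpha D_\alpha g,\qquad(g\in P_\mu).
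\]
The operators $D_\alpha$ act only on the rows below $r$, so they commute with $F_{ir}$ and $F_{ri}$. By \eqref{parts},
\[
\sum_\alpha x_i^\alpha D_\alpha\mathbf p_{ir}g\equiv\sum_{\alpha,c}\frac{(F_{ri}^cx_i^\alpha)(F_{ir}^cD_\alpha g)}{c!\,(z_{ir})_c}
=\Big[R_r(z_{ir})\sum_\alpha y^\alpha D_\alpha g\Big]_{y=x_i}.
\]
The last equality uses $F_{ri}^cx_i^\alpha=c!\sum_{|\xi|=c}\binom\alpha\xi x_i^{\alpha-\xi}x_r^\xi$ and the same formula for $F_{ir}^cx_r^\beta$. Taking $r=n,\dots,i+1$ in turn proves (a).

(b) Now extend the word $s_{i-1}\cdots s_1$, so that \eqref{proj} begins with $\mathbf p_{i-1,i}\cdots\mathbf p_{1i}$. Every other factor $\mathbf p_{rs}$ has $s\neq i$. It fixes $x_{ki}^af$, because $F_{rs}$ annihilates this polynomial.

Suppose that the factors $\mathbf p_{1i},\dots,\mathbf p_{r-1,i}$ have produced $\sum_{|\alpha|=a}x_i^\alpha D_\alpha f$, where the $D_\alpha$ act only on the rows above $r$. Since $F_{ri}D_\alpha f=0$, the operator $F_{ir}^cF_{ri}^c$ moves $c$ of the $a$ factors of $x_i^\alpha$ to row $r$, and then moves $c$ factors from row $r$ to row $i$. A given set of $d$ factors of $x_i^\alpha$ is thereby exchanged with a given set of $d$ factors of row $r$ in $c!^2\binom{a-d}{c-d}$ ways.

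The parameter of $\mathbf p_{ri}$ is $w=z_{ri}(\mu+a\epsilon_i)=2-a-z_{ir}$. By the Chu-Vandermonde identity, the total weight of the exchange is
\[
\sum_{c=d}^a\frac{(-1)^cc!}{(w)_c}\binom{a-d}{c-d}=\frac{(-1)^dd!\,(w-1)_{a-d}}{(w)_a}=\frac{z_{ir}+a-1}{z_{ir}-1}\cdot\frac{d!}{(z_{ir})_d}.
\]
This is the weight in \eqref{R} times the $r$'th factor of $\kappa$. Induction on $r$ proves (b).
\end{proof}

\subsection{The vectors $\Psi_A$}

Let $A\in\mathbb Y(\lambda)$ with $\lambda\in\mathbb P_p$, and put $\gamma=\gamma_A$ and $l_{rk}=m_{rk}-r$. We define the positive numbers
\[
\theta_A:=\prod_{r<i\leq k}\frac{(l_{r,k-1}-l_{ik})_{\gamma_{ki}}}{(l_{rk}-l_{ik}+1)_{\gamma_{ki}}},\qquad
\tau_A:=\prod_{r<i\leq k}\frac{(l_{r,k-1}-l_{ik})_{\gamma_{ki}}}{(l_{rk}-l_{ik})_{\gamma_{ki}}},
\]
where all three indices run through $\{1,\dots,n\}$. We also define
\begin{equation}\label{gf}
g_A:=\Big(\prod_{i\leq k}X_{ki}^{(\gamma_{ki})}\Big)1,\qquad
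f_A:=\frac1{\tau_A}\Big(\prod_{i\leq k}Y_{ki}^{(\gamma_{ki})}\Big)1,\qquad \Psi_A:=\Phi(g_A).
\end{equation}
The factors are applied in the order $(k,i)=(1,1),(2,1),(2,2),(3,1),\dots,(n,n)$. The factor $(k,i)$ thus acts on $P_\mu$ for the partition
\begin{equation}\label{shape}
\mu=(m_{1k},\dots,m_{i-1,k},m_{i,k-1},\dots,m_{n,k-1}).
\end{equation}
By \eqref{Omega}, \eqref{R} and \eqref{X}, $\Psi_A$ is an explicit polynomial in the creation operators acting on $v_0$, and this polynomial does not depend on $p$. The rows $r\geq k$ of \eqref{shape} are empty, so $g_A$ involves one exchange operator for each triple $i<r<k$. We write $\bP_A:=\Psi_A/\gamma_A!$.

\begin{theo}\label{main1}
Let $n$ and $p$ be arbitrary. The vectors $\Psi_A$, for $A\in\mathbb Y(\lambda)$ and $\lambda\in\mathbb P_p$, form an orthogonal basis for $L(p)$. The vector $\Psi_A$ is a GZ-vector with pattern $(m_{rk})$ for the chain $\osp(1|2n)\supset\gl(n)\supset\cdots\supset\gl(1)$, and
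\begin{equation}\label{norm}
\langle\Psi_A,\Psi_A\rangle=\gamma_A!\;\theta_A\,h_\lambda N_\lambda .
\end{equation}
For every exponent matrix $\delta$ of shape $\lambda$, semistandard or not,
\begin{equation}\label{inverse}
\bO_\delta=\sum_{A\in\mathbb Y(\lambda)}\big([x^\delta]f_A\big)\,\bP_A .
\end{equation}
Both $g_A$ and $f_A$ contain $x^{\gamma_A}$ with coefficient $1$. Their other monomials $x^\delta$ satisfy $\delta\succ\gamma_A$ for $g_A$, and $\delta\prec\gamma_A$ for $f_A$.
\end{theo}
\begin{proof}
We begin with the last two statements. When the factor $(k,i)$ is applied, all entries are at most $k$. The operator $X_{ki}^{(a)}$ moves entries smaller than $k$ only upwards. It therefore sends $x^\delta$ to a combination of monomials with exponents $\succeq\delta+ae_{ki}$, and equality holds only if all exchanged entries are equal to $k$. The same is true for $Y_{ki}^{(a)}$, with downwards and $\preceq$. This proves triangularity. It also shows that only exchanges of $k$'s with $k$'s contribute to the coefficient of $x^{\gamma_A}$.

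For $g_A$ there are no such exchanges, since the leading monomial has no $k$ below row $i$ at that stage. For $f_A$, put $a=\gamma_{ki}$. By \eqref{shape}, a row $r<i$ has $z=z_{ir}=l_{i,k-1}-l_{rk}+1$, and it contributes
\[
\sum_c\frac{c!}{(z)_c}\binom ac\binom{\gamma_{kr}}c=\frac{(z+\gamma_{kr})_a}{(z)_a}=\frac{(l_{r,k-1}-l_{ik})_a}{(l_{rk}-l_{ik})_a}.
\]
The product of these numbers is $\tau_A$. Thus both leading coefficients are $1$, and $(f_A,g_A)=\gamma_A!$.

Next we apply Lemma~\ref{key}. The constants $\kappa$ have factors $(l_{rk}-l_{ik})/(l_{rk}-l_{ik}+\gamma_{ki})$, whose product is $\theta_A/\tau_A$. Parts (a) and (b) give, respectively, the two equalities
\begin{equation}\label{iter}
\pi g_A=\Big(\prod_{i\leq k}\pi\,x_{ki}^{\gamma_{ki}}\Big)1=\theta_Af_A .
\end{equation}
In particular $(\pi g_A,\pi g_A)=(\pi g_A,g_A)=\theta_A\gamma_A!\neq0$.

After the factor $(k,k)$, the middle product in \eqref{iter} has produced an element of $\cH_\mu$ with $\mu=(m_{1k},\dots,m_{kk})$ that involves only entries $\leq k$. This element generates a simple $\gl(k)$-module of highest weight $\mu+\frac p2$. The later factors and $\Phi$ commute with $\gl(k)$, so $\Psi_A$ also generates such a module. Hence $\Psi_A$ is a non-zero GZ-vector with the stated pattern. Vectors with different patterns lie in different isotypic components for some $\gl(k)$, so they are orthogonal. They form a basis since $\dim V_\lambda=|\mathbb Y(\lambda)|$.

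Lemma~\ref{model} now gives $\|\Psi_A\|^2=c_\lambda\theta_A\gamma_A!$. For $\gamma_A=\gamma_\lambda$ we have $g_A=x^{\gamma_\lambda}$, and by \eqref{hook}
\[
\theta_\lambda:=\theta_A=\prod_{r<i}\frac{\lambda_r-\lambda_i+i-r}{\lambda_r+i-r}=\frac{\lambda!}{h_\lambda}.
\]
Comparison with Corollary~\ref{hwnorm} yields
\begin{equation}\label{clambda}
c_\lambda=h_\lambda N_\lambda,
\end{equation}
which proves \eqref{norm}. Finally, by \eqref{iter}, the coefficient of $\pi g_A$ in the orthogonal expansion of $\pi x^\delta$ is $(x^\delta,f_A)/\gamma_A!$. Applying $\Phi$ gives \eqref{inverse}.
\end{proof}

For $n=3$ there is a single exchange operator, and
\[
\Psi_A=\sum_c\frac{c!}{(m_{12}-m_{22}+2)_c}\binom{\gamma_{31}}c\binom{\gamma_{22}}c\,\Omega_{\gamma+c(e_{21}-e_{31}+e_{32}-e_{22})}.
\]
Up to normalization this is \cite[Proposition 5.2]{BV}.

\section{Matrix elements and the transition matrix}
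\label{sec4}

We now turn to the basis $\{\bO_A\}$. We calculate the action of the generators on it, and the transition matrix $T$ defined by
\[
\bP_A=\sum_{B\in\mathbb Y(\lambda)}T_{AB}\,\bO_B .
\]
This is the matrix of \cite[Theorem 4.11]{BV}, up to a rescaling of the two bases.

\subsection{The action of $B_k^\pm$}

For $a=1$, the operator \eqref{X} on $P_\lambda$ and the adjoint of the operator \eqref{Y} on $P_\lambda$ are
\begin{align*}
X_{ki}&=\sum_{i=i_1<\dots<i_s\leq n}\frac{x_{ki_s}F_{i_{s-1}i_s}\cdots F_{i_1i_2}}{z_{ii_2}(\lambda)\cdots z_{ii_s}(\lambda)}\ :\ P_\lambda\to P_{\lambda+\epsilon_i},\\
Y_{ki}^*&=\sum_{1\leq i_1<\dots<i_s=i}\frac{F_{i_{s-1}i_s}\cdots F_{i_1i_2}\,\partial_{ki_1}}{z_{ii_1}(\lambda)\cdots z_{ii_{s-1}}(\lambda)}\ :\ P_{\lambda+\epsilon_i}\to P_\lambda .
\end{align*}
In each term, one entry from each of the rows $i_2,\dots,i_s$ moves up to the preceding chosen row. In addition, an entry $k$ is added to row $i_s$ or removed from row $i_1$. Put
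\[
\chi_i(\lambda):=\frac{\eta_i^+(\lambda)}{\lambda_i+n-i+1}\prod_{i<r\leq n}\frac{z_{ir}(\lambda)}{z_{ir}(\lambda)-1}.
\]

\begin{prop}\label{action}
For every exponent matrix $\gamma$ of shape $\lambda\in\mathbb P_p$,
\[
B_k^+\Omega_\gamma=\sum_{i:\ \lambda+\epsilon_i\in\mathbb P_p}\chi_i(\lambda)\,\Phi(X_{ki}x^\gamma),\qquad
B_k^-\Omega_\gamma=\sum_{i:\ \lambda-\epsilon_i\in\mathbb P_p}\eta_i^-(\lambda-\epsilon_i)\,\Phi(Y_{ki}^*x^\gamma).
\]
\end{prop}
\begin{proof}
The map $e_k\otimes v\mapsto B_k^+v$ is a homomorphism from $\C^n\otimes V_\lambda$ to $L(p)$. By Pieri's rule, its image lies in the sum of the $V_\nu$ with $\nu=\lambda+\epsilon_i\in\mathbb P_p$, and a homomorphism to each such $V_\nu$ is unique up to a scalar. By Lemma~\ref{key}(a), one such homomorphism is
\[
e_k\otimes\Phi f\mapsto\Phi(x_{ki}\pi f)=\Phi(X_{ki}f).
\]
To compare the two, take $k=i$ and $f=x^{\gamma_\lambda}$. The polynomial $\pi(x_{ii}\pi f)=\kappa Y_{ii}^{(1)}\pi f$ lies in the highest weight space of $\cH_\nu$, so it is a multiple of $\pi x^{\gamma_\nu}$. Its coefficient of $x^{\gamma_\nu}$ is $\kappa\theta_\lambda$, because any exchange puts an entry $i$ above row $i$. Hence
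\[
\Phi(x_{ii}\pi f)=\kappa\frac{\theta_\lambda}{\theta_\nu}\Omega_\nu=\kappa\,\lambda!\,\frac{h_\nu}{h_\lambda}\bO_\nu .
\]
By Proposition~\ref{known}, the required scalar is $\eta_i^+(\lambda)h_\lambda/(\kappa h_\nu)$. This equals $\chi_i(\lambda)$, since \eqref{hook} gives $h_\nu/h_\lambda=(\nu_i+n-i)\prod_{r\neq i}(z_{ir}-1)/z_{ir}$.

For the second formula, let $f\in P_\nu$ and $g\in\cH_\lambda$. Lemmas~\ref{model} and \ref{key}(b) give
\[
\langle B_k^-\Phi f,\Phi g\rangle=\chi_i(\lambda)\,c_\nu\,(f,\pi(x_{ki}g))=\chi_i(\lambda)\,\kappa\,\frac{c_\nu}{c_\lambda}\,\langle\Phi(Y_{ki}^*f),\Phi g\rangle .
\]
By \eqref{clambda} and Proposition~\ref{known}, the constant is $\eta_i^+(\lambda)N_\nu/N_\lambda=\eta_i^-(\lambda)$.
\end{proof}

\subsection{Expansion into basis vectors}

The tableaux produced by $g_A$, $X_{ki}$ and $Y_{ki}^*$ need not be semistandard. An exponent matrix $\gamma$ is s.s.\ if and only if all the numbers
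\begin{equation}\label{slack}
s_\gamma(k,r):=m_{r,k-1}-m_{r+1,k}=\rho_\gamma(k-1,r)+\rho_\gamma(k,r)-\rho_\gamma(k-1,r-1)-\rho_\gamma(k,r+1)
\end{equation}
are non-negative. The following relation is known \cite{ABW,Fayers}. We include its short proof in our normalization.

\begin{lemm}\label{garnir}
Suppose that $s_\gamma(k,r)<0$. Then
\[
\sum_\delta G(\gamma,\delta)\,\bO_\delta=0,\qquad G(\gamma,\delta):=\prod_{a<k}\binom{\delta_{ar}}{\gamma_{ar}}\prod_{b>k}\binom{\delta_{b,r+1}}{\gamma_{b,r+1}},
\]
where $\delta$ has the shape and weight of $\gamma$ and agrees with $\gamma$ outside the rows $r$ and $r+1$. Moreover $G(\gamma,\gamma)=1$, and $G(\gamma,\delta)\neq0$ implies $\delta\succeq\gamma$.
\end{lemm}
\begin{proof}
Let $w_a$ be the multiplicity of $a$ among the entries $\geq k$ of row $r$ together with the entries $\leq k$ of row $r+1$. Put $W=\prod_ax_{ar}^{w_a}/w_a!$. Let $U$ be the product of the factors $x_{al}^{\gamma_{al}}/\gamma_{al}!$ that correspond to all remaining entries.

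Put $F=F_{r+1,r}$ and $q=m_{r+1,k}$. The degree of $U$ in row $r$ is $m_{r,k-1}<q$, so $F^qU=0$. By \eqref{parts}, $U\cdot F^qW/q!\equiv0$, and expanding this product gives $\sum_\delta G(\gamma,\delta)x^\delta/\delta!$. In each term the entries $<k$ have only moved up and the entries $>k$ have only moved down, so $\delta\succeq\gamma$.
\end{proof}

Let $K(\gamma,B)$ be the coefficient of the basis vector $\bO_B$ in $\bO_\gamma$. For each $\gamma$ that is not s.s., fix a pair $(k,r)$ as in Lemma~\ref{garnir}, and set $G(\gamma,\delta)=0$ for all $\delta$ not occurring there. Iterating the lemma gives
\begin{equation}\label{chains}
K(\gamma,B)=\sum_{j\geq0}\ \sum_{\gamma=\gamma^0\prec\dots\prec\gamma^j=\gamma_B}(-1)^j\,G(\gamma^0,\gamma^1)\cdots G(\gamma^{j-1},\gamma^j),
\end{equation}
where $\gamma^0,\dots,\gamma^{j-1}$ are not s.s. Extend this to a linear functional by $K_B(x^\gamma):=\gamma!\,K(\gamma,B)$. From \eqref{gf} and Proposition~\ref{action} we obtain the following result for all $n$ and $p$.

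\begin{coro}\label{elements}
Let $A\in\mathbb Y(\lambda)$. Then $T_{AB}=K_B(g_A)/\gamma_A!$. The coefficient of $\bO_B$ is
\begin{align*}
&\chi_i(\lambda)\,K_B(X_{ki}x^{\gamma_A})/\gamma_A! &&\text{in } B_k^+\bO_A, \text{ for } B\in\mathbb Y(\lambda+\epsilon_i),\\
&\eta_i^-(\lambda-\epsilon_i)\,K_B(Y^*_{ki}x^{\gamma_A})/\gamma_A! &&\text{in } B_k^-\bO_A, \text{ for } B\in\mathbb Y(\lambda-\epsilon_i),\\
&K_B(E_{ij}x^{\gamma_A})/\gamma_A! &&\text{in } E_{ij}\bO_A, \text{ for } B\in\mathbb Y(\lambda).
\end{align*}
All other matrix elements of these operators vanish.
\end{coro}

\subsection{Closed formulas}

For fixed $n$, the formulas of Theorem~\ref{main1} have a fixed number of summation indices. The chains in \eqref{chains}, on the other hand, can be arbitrarily long. To decide whether this can be avoided, we need a precise notion of closed formula. We regard a matrix indexed by tableaux $A,B$ as a function of the integer vector $\mathbf m=(\gamma_A,\gamma_B)$.

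\begin{defi}\label{closed}
A \emph{hypergeometric sum} is a finite linear combination of functions
\[
\mathbf m\mapsto\sum_{\mathbf j\in\Z^e,\ (\mathbf m,\mathbf j)\in\Pi}\ \prod_a w_a^{L_a(\mathbf m,\mathbf j)}\prod_b\big(L'_b(\mathbf m,\mathbf j)!\big)^{\pm1}.
\]
Here $\Pi$ is a rational polyhedron in which $\mathbf j$ is bounded for each $\mathbf m$, the products are finite, and $w_a\in\C\setminus\{0\}$. The $L_a$ and $L'_b$ are affine functions with integer coefficients, and $L'_b\geq0$ on $\Pi$.

A function $M$ has a \emph{closed form} if $q_dM^d+\dots+q_1M+q_0=0$ for some hypergeometric sums $q_0,\dots,q_d$ with no common zero in the domain of $M$.
\end{defi}

Quotients of hypergeometric sums have a closed form, and so do their square roots with any choice of signs. Formulas of GZ type are of this kind.

\begin{theo}\label{main2}
Fix $n$ and $p$.
\begin{enumerate}
\item[(a)] If $n\leq3$ or $p\leq2$, then $T$ and the matrices of all $B_k^\pm$ and $E_{ij}$ in the basis $\{\bO_A\}$ are hypergeometric sums. They are given by Corollary~\ref{elements} together with
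\begin{equation}\label{small}
T_{AB}=\frac{\gamma_B!}{\gamma_A!}\,[x^{\gamma_B}]g_A,\qquad K(\gamma,B)=\sum_{A\in\mathbb Y(\lambda)}\big([x^\gamma]f_A\big)\,T_{AB}.
\end{equation}
\item[(b)] If $n\geq4$ and $p\geq3$, then none of the matrices $T$, $B_3^+$ and $E_{34}$ has a closed form. This remains true after multiplying the vectors $\Omega_A$ and $\Psi_A$ by arbitrary non-zero scalars.
\end{enumerate}
\end{theo}
\begin{proof}[Proof of part (a)]
Let $A$ be s.s.\ and let $\delta\succeq\gamma_A$. We claim that either $\delta$ is s.s.\ or $\Omega_\delta=0$.

Suppose first that the shape has at most two rows. Then $\rho_\delta(k,2)$ is fixed by the weight, and \eqref{slack} gives $s_\delta(k,1)\geq s_{\gamma_A}(k,1)\geq0$. So $\delta$ is s.s. In the remaining case $n=3$. Since $\delta\succeq\gamma_A$, no entry $k$ of $\delta$ lies below row $k$, and $\rho_\delta$ can differ from $\rho_{\gamma_A}$ only at $(2,1)$. By \eqref{slack}, only $s_\delta(3,2)$ can be negative. Row $3$ then has no entry smaller than $3$, so the relation of Lemma~\ref{garnir} reads $\bO_\delta=0$. This proves the claim.

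The first formula in \eqref{small} now follows from the triangularity of $g_A$, and the second from \eqref{inverse}. By \eqref{R}, the coefficients of $g_A$ and $f_A$ are sums over a fixed number of multi-indices $\xi,\zeta$, subject to linear conditions. The factors of each Pochhammer symbol have a fixed sign, so every term is a sign times a quotient of products of factorials. The same holds for $\eta_i^\pm$ and $\chi_i$ on each parity class of $\lambda$, and these classes are selected by the factors $\frac12(1\pm(-1)^{\lambda_r})$. Thus all the expressions are hypergeometric sums.
\end{proof}

Part (b) is proved in the next section. Note that the inverse matrix $T^{-1}$ is a hypergeometric sum for all $n$ and $p$, by \eqref{inverse}.

\section{Example: The case $n=4$}
\label{sec5}

In this section $p\geq3$. Only the entries $1,2,3,4$ occur, and the calculations are valid for every $n\geq4$. The results are expressed through the Bessel function
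\[
J(w):=J_0(2\sqrt w)=\sum_{j\geq0}\frac{(-w)^j}{j!^2}
\]
and the numbers $\sigma_s$ defined by
\begin{equation}\label{sigma}
-\frac{wJ'(w)}{J(w)}=\sum_{s\geq1}\sigma_sw^s=w+\frac{w^2}2+\frac{w^3}3+\frac{11w^4}{48}+\cdots .
\end{equation}
The numbers $s!(s-1)!\,\sigma_s=1,1,4,33,456,\dots$ are the integers studied by Carlitz \cite{Carlitz}.

Fix $t\geq1$. For $0\leq u,v\leq t$, let $\gamma(u,v)$ be the tableau of shape $(2t,2t,t)$ with rows
\[
\begin{array}{l}
1^{t}\ \ 2^{u}\ \ 3^{t-u}\\
2^{t-u}\ \ 3^{u+v}\ \ 4^{t-v}\\
3^{t-v}\ \ 4^{v}
\end{array}
\]
where exponents denote multiplicities. Its function $\rho$ depends on $u,v$ only through $\rho(2,1)=t+u$ and $\rho(3,2)=3t+v$. All other values are as large as the shape and weight allow. Hence every $\delta\succeq\gamma(0,0)$ is of the form $\gamma(u,v)$.

For $\gamma(u,v)$ we have $s(3,1)=u-v$ and $s(3,2)=v-u$, and the other numbers \eqref{slack} are non-negative. The s.s.\ tableaux in this family are therefore $C_s:=\gamma(s,s)$, for $0\leq s\leq t$. We write $K_s(u,v):=K(\gamma(u,v),C_s)$.

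\begin{prop}\label{bessel}
For $1\leq s\leq t$ we have
\begin{equation}\label{long}
K_s(1,0)=(-1)^ss!^2\,\sigma_s,\qquad T_{C_0C_s}=(-1)^ss!^2\,\sigma_{s+1}.
\end{equation}
Furthermore, whenever the indices are in range,
\begin{equation}\label{short}
K_u(u,u-1)=-u,\qquad K_{u+1}(u,u-1)=\tfrac12u(u+1)^2,\qquad T_{C_{t-1}C_t}=-\tfrac12t(2t-1).
\end{equation}
\end{prop}
\begin{proof}
Lemma~\ref{garnir}, for $(k,r)=(3,1)$ and $(k,r)=(3,2)$, gives
\begin{equation}\label{rec}
\sum_{u'=u}^t\binom{u'}uK_s(u',v)=0\quad(u<v),\qquad \sum_{v'=v}^t\binom{v'}vK_s(u,v')=0\quad(u>v).
\end{equation}
Together with $K_s(u,u)=\delta_{su}$, these relations determine $K_s$ by descending induction on $u+v$. They show that $K_s$ is symmetric in $u,v$ and vanishes when $u>s$ or $v>s$. They also give $K_u(u,u-1)=-u$ and $K_{u+1}(u,u-1)=-\binom{u+1}2K_{u+1}(u,u+1)$. This proves the first two formulas in \eqref{short}.

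For $0\leq j\leq t$, consider
\[
\phi_j(u,v):=(-1)^{u+v}\binom ju\binom jv .
\]
We have $\sum_{u'}(-1)^{u'}\binom{u'}u\binom j{u'}=0$ unless $u=j$, and if $u=j<v$ then $\binom jv=0$. So $\phi_j$ satisfies the first relation in \eqref{rec}, and by symmetry also the second. Write $1/J(w)=\sum_jb_jw^j$. We claim that
\begin{equation}\label{Ks}
K_s=(-1)^ss!^2\sum_{j=0}^sb_{s-j}\frac{(-1)^j}{j!^2}\,\phi_j .
\end{equation}
Indeed, the right-hand side satisfies \eqref{rec}, and its value at $(u,u)$ is
\[
(-1)^{s-u}\frac{s!^2}{u!^2}\sum_{j=u}^sb_{s-j}\frac{(-1)^{j-u}}{(j-u)!^2}=\delta_{su}.
\]
Since $\phi_j(1,0)=-j$, the first formula in \eqref{long} follows from \eqref{Ks} and \eqref{sigma}.

In $g_{C_0}$ only two exchange operators act non-trivially. One exchanges the $3$'s added to row $1$ with the $2$'s in row $2$. The other exchanges the $4$'s added to row $2$ with the $3$'s in row $3$. Both have parameter $z=2$, so
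\[
g_{C_0}=\sum_{u,v=0}^t\frac{\binom tu^2\binom tv^2}{(u+1)(v+1)}\,x^{\gamma(u,v)},\qquad
\bP_{C_0}=\sum_{u,v=0}^t\frac{\binom{u+v}u}{(u+1)(v+1)}\,\bO_{\gamma(u,v)} .
\]
We now use $\binom{u+v}u=\sum_i\binom ui\binom vi$, together with
\[
\sum_u\frac{(-1)^u}{u+1}\binom ju\binom ui=(-1)^i\binom ji\int_0^1w^i(1-w)^{j-i}\,dw=\frac{(-1)^i}{j+1},\qquad(0\leq i\leq j).
\]
These give
\[
\sum_{u,v}\frac{\binom{u+v}u}{(u+1)(v+1)}\,\phi_j(u,v)=\frac1{j+1}.
\]
Since $\sum_j(-w)^j/(j!^2(j+1))=-J'(w)$, the second formula in \eqref{long} follows from \eqref{Ks}.

In $g_{C_{t-1}}$ the same two operators have $z=2t$, and each exchanges at most one entry. Hence
\[
\bP_{C_{t-1}}=\bO_{C_{t-1}}+\tfrac{2t-1}2\big(\bO_{\gamma(t,t-1)}+\bO_{\gamma(t-1,t)}\big)+\tfrac{t(2t-1)}2\,\bO_{C_t}.
\]
As $K_t(t,t-1)=K_t(t-1,t)=-t$, the last formula in \eqref{short} follows.
\end{proof}

The coefficients $K_s(u,u-1)$ occur in the action of single generators. For $1\leq u\leq t$, let $A_u$ be obtained from $\gamma(u,u-1)$ by deleting a $3$ from row $3$, and let $A'_u$ be obtained by changing that $3$ into a $4$. Both tableaux are s.s., and $A_u$ has shape $\lambda=(2t,2t,t-1)$. Since the rows below the third are empty, Proposition~\ref{action} shows that the component of $B_3^+\bO_{A_u}$ in $V_{(2t,2t,t)}$ is
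\begin{equation}\label{B3}
\chi_3(\lambda)\,(t-u+1)\,\bO_{\gamma(u,u-1)},\qquad \chi_3(\lambda)=\eta_3^+(\lambda)/t\neq0 .
\end{equation}
For example, if $t$ is even, then $\eta_3^+(\lambda)=\frac13$, and the coefficient of $\bO_{C_t}$ in $B_3^+\bO_{A_1}$ is $\frac13t!^2\sigma_t$. Similarly,
\begin{equation}\label{E34}
E_{34}\bO_{A'_u}=(t-u+1)\,\bO_{\gamma(u,u-1)}+2u\,\bO_{C_u}.
\end{equation}

To finish the proof we need the following standard consequence of the theory of holonomic multiple sums \cite{Lipshitz,WZ}. If $q$ is a hypergeometric sum and $\mathbf m_0,\mathbf m_1$ are integer vectors, then the sequence $t\mapsto q(\mathbf m_0+t\mathbf m_1)$ is P-recursive. This means that it satisfies a non-trivial linear recurrence with coefficients in $\C[t]$.

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Let $M$ be one of the three matrices. For an operator, $M_{AB}$ denotes the coefficient of $\bO_B$ in the image of $\bO_A$. The cross-ratio
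\[
[A,A';B,B']:=\frac{M_{AB}M_{A'B'}}{M_{AB'}M_{A'B}}
\]
does not change when the basis vectors are rescaled. For $t\geq4$, Proposition~\ref{bessel}, \eqref{B3} and \eqref{E34} give
\begin{align*}
[C_0,C_{t-1};C_t,C_{t-1}]&=\frac{2t}{2t-1}\,\frac{\sigma_{t+1}}{\sigma_t}&&\text{for }T,\\
[A_1,A_{t-1};C_t,C_{t-1}]&=2\,\frac{\sigma_t}{\sigma_{t-1}}&&\text{for }B_3^+,\\
[A'_1,A'_{t-2};C_{t-1},C_{t-2}]&=\frac23\,\frac{\sigma_{t-1}}{\sigma_{t-2}}&&\text{for }E_{34}.
\end{align*}
All the entries involved are non-zero, because $\sigma_s>0$ by \eqref{rayleigh}. The exponent matrices of all the tableaux involved are affine functions of $t$.

Suppose that some rescaling of $M$ has a closed form. Each of the four entries in its cross-ratio is then a sequence in $t$ that satisfies a polynomial equation whose coefficients are P-recursive sequences without a common zero.

Take the ring of complex sequences modulo those that are eventually zero, and let $\mathbb F$ be its quotient by a maximal ideal. Then $\mathbb F$ is a field, and a sequence that is eventually non-zero has non-zero image in $\mathbb F$. Let $\mathbb F_0\subset\mathbb F$ be the subfield generated over $\C$ by $t$ and by all forward shifts of the finitely many coefficient sequences. By their recurrences, $\mathbb F_0$ is finitely generated.

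Sequences without a common zero generate the unit ideal, so the four equations and their shifts remain non-trivial in $\mathbb F$. Hence all forward shifts of the four entries are algebraic over $\mathbb F_0$. The same then holds for the sequences $\sigma_{t+j+1}/\sigma_{t+j}$, for all $j\geq0$. By Lemma~\ref{holder}, these are infinitely many algebraically independent elements of $\mathbb F$. This contradicts the finite transcendence degree of $\mathbb F_0$.
\end{proof}

\appendix
\section{Appendix}

Here we prove that the numbers $\sigma_t$ satisfy no algebraic recurrence. Let $\mathsf j_1<\mathsf j_2<\cdots$ be the positive zeros of $J_0$. It is classical that $\mathsf j_1>2$, that $\mathsf j_k/k$ has a positive limit, and that $J(w)=\prod_k(1-4w/\mathsf j_k^2)$, see \cite[Chapter XV]{Watson}. By \eqref{sigma},
\begin{equation}\label{rayleigh}
\sigma_t=\sum_{k\geq1}e^{-\alpha_kt},\qquad \alpha_k:=\log(\mathsf j_k^2/4),
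\end{equation}
where $0<\alpha_1<\alpha_2<\cdots$ and $\alpha_k=2\log k+O(1)$. The proof below follows Ostrowski's method for Dirichlet series \cite{Ostrowski}.

\begin{lemm}\label{holder}
If $Q\in\C[t,X_0,\dots,X_r]$ is non-zero, then $Q(t,\sigma_t,\dots,\sigma_{t+r})\neq0$ for all large $t$.
\end{lemm}
\begin{proof}
Substituting \eqref{rayleigh} gives a series $Q(\sigma)=\sum_\beta q_\beta(t)e^{-\beta t}$, where the $q_\beta$ are polynomials of bounded degree. The exponents $\beta$ are non-negative, and only finitely many lie below any bound. The expansion converges absolutely for $t\geq1$. If it is not formally zero, its first non-zero term therefore dominates for large $t$, and we are done.

Suppose that $Q(\sigma)$ is formally zero, and choose such a $Q\neq0$ of least degree $D$ in the variables $X_j$. Then $D\geq1$, and the series $(\partial Q/\partial X_j)(\sigma)$ are not all zero. Let $\beta$ be the least exponent that occurs in any of them, and let $u_j(t)$ be the coefficient of $e^{-\beta t}$ in the $j$'th series. Choose $k_0$ such that, for all $k>k_0$,
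\[
\alpha_k>\beta\qquad\text{and}\qquad\sum_{j=0}^ru_j(t)e^{-j\alpha_k}\neq0\ \text{ in }\C[t].
\]

Write $\sigma=\sigma'+\sigma''$, where $\sigma'$ consists of the first $k_0$ terms of \eqref{rayleigh}, and expand $Q(\sigma'+\sigma'')$ by Taylor's formula at $\sigma'$. The Taylor coefficients are finite series. Let $\mathcal E\subset[0,\infty)$ be the finite set of their exponents. The first derivatives at $\sigma'$ and at $\sigma$ agree in all exponents $\leq\beta$. For each $k>k_0$, the linear part of the expansion thus contains the non-zero term
\[
\Big(\sum_ju_j(t)e^{-j\alpha_k}\Big)e^{-(\beta+\alpha_k)t}.
\]
This term must cancel against others. Hence
\[
\beta+\alpha_k=\epsilon+\alpha_{k_1}+\dots+\alpha_{k_d}
\]
for some $\epsilon\in\mathcal E$, $0\leq d\leq D$ and $k_1,\dots,k_d>k_0$, where $\epsilon>\beta$ if $d=1$. With $\alpha'_k:=\alpha_k-\beta>0$, this reads
\[
\alpha'_k=\big(\epsilon+(d-2)\beta\big)+\alpha'_{k_1}+\dots+\alpha'_{k_d}.
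\]
The number in parentheses is positive for $d\leq1$ and non-negative for $d\geq2$. In particular every $k_i$ is smaller than $k$.

By induction, each $\alpha'_k$ with $k>k_0$ lies in the additive monoid generated by the finitely many positive numbers of the form $\epsilon+(d-2)\beta$. The number of elements of this monoid below $x$ grows at most polynomially in $x$. The number of $\alpha'_k$ below $x$ grows exponentially, since $\alpha_k=2\log k+O(1)$. This contradiction proves the lemma.
\end{proof}

\end{document}
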